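\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
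\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}

\begin{document}
\title{Central Sequences and Co-amenable Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{von Neumann algebra; co-amenable inclusion; full factor; McDuff factor; ultrapower}
\subjclass[2010]{46L10, 46L36, 46L37}

\begin{abstract}
Bannon, Marrakchi and Ozawa proved that if $N$ is a co-amenable subalgebra with expectation of a separable full factor $M$, then $N'\cap M^\omega$ has a minimal projection lying in $M$. We extend this theorem in two directions. First, we remove the expectation and the separability: $N'\cap M^\omega$ and $N'\cap M$ still have a common non-zero direct summand. Second, we remove the fullness: for any co-amenable inclusion $N\subset M$ of separable factors with expectation, every separable subalgebra of the central sequence algebra $N_\omega$ embeds into $M_\omega$. In particular, if $N$ is McDuff then so is $M$. Examples show that the second extension does require the expectation.
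\end{abstract}

\maketitle

\section{Introduction}

A subalgebra $N$ of a von Neumann algebra $M$ is \emph{co-amenable} when there is a conditional expectation, possibly non-normal, from $N'$ onto $M'$. The notion goes back to Popa \cite{Po86a}; see also \cite{AD95,MP03}. It covers finite index subfactors, the inclusions $N\subset N\rtimes G$ for amenable locally compact groups $G$, and the inclusions $L(H)\subset L(G)$ for discrete groups such that $G/H$ carries an invariant mean.

The central sequence algebra $M_\omega$ of a separable factor $M$ is trivial, diffuse abelian, or of type $\II_1$ \cite{Mc70,Co74,Co75}. In the first case $M$ is called \emph{full}. In the last case $M$ is called \emph{McDuff}, and this happens exactly when $M$ absorbs the hyperfinite $\II_1$ factor. Bannon, Marrakchi and Ozawa \cite[Theorem A]{BMO20} proved the following. Suppose that $M$ is a separable full factor and that $N\subset M$ is co-amenable and \emph{with expectation}, that is, the range of a faithful normal conditional expectation $\rE_N$. Then $p(N'\cap M^\omega)p=\C p$ for some non-zero projection $p\in N'\cap M$. Hence $N$ is full if it is a factor, which solved \cite[Problem 3.3.2]{Po86a}. Isono and Marrakchi \cite{IM19} have since applied the method to tensor product decompositions, and Hayes \cite{Ha26} has proved the counterpart for strongly ergodic equivalence relations. We address the following question.

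\begin{question}
What remains of this theorem when $N$ is not with expectation, or when $M$ is not full? In particular, is a factor McDuff as soon as it has a co-amenable McDuff subfactor with expectation?
\end{question}

To our knowledge, the last part had been answered only for special classes of inclusions. Pimsner and Popa \cite[Proposition 1.11]{PP86} treated finite index inclusions of $\II_1$ factors. Crossed products by countable amenable groups were treated by B\'edos \cite{Be90} in type $\II_1$ (see also Bisch \cite{Bi90}), and are covered in arbitrary type by the work of Szab\'o and Wouters \cite{SW24}.

Every von Neumann subalgebra of $\B(H)$ is co-amenable. So without an expectation, $N$ need not be full and $N'\cap M$ need not have a minimal projection. Our first main theorem says that the conclusion about the ultrapower nevertheless survives.

\begin{letterthm}\label{thmA}
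Let $M$ be a $\sigma$-finite full factor and $N\subset M$ an arbitrary co-amenable von Neumann subalgebra. There is a non-zero projection $z\in\cZ(N'\cap M)$ such that, for every ultrafilter $\omega$ on any set, $z$ is central in $N'\cap M^\omega$ and
\[
(N'\cap M^\omega)z=(N'\cap M)z.
\]
It satisfies $\Phi(z)=1$ for every conditional expectation $\Phi\colon N'\to M'$. If $N$ is with expectation, then $(N'\cap M)z$ is atomic.
\end{letterthm}

Thus $N'\cap M^\omega=\C$ for \emph{every} irreducible co-amenable subfactor of $M$. For instance, this applies when $M=N\rtimes G$ for a strictly outer action of an amenable locally compact group. When $N$ is with expectation, any minimal projection of $(N'\cap M)z$ gives back the theorem of \cite{BMO20}. The proof is short. It uses two of the tools of \cite{BMO20}, recalled in Theorem \ref{tools}, but no reduction to traces or to finite index.

Our second main theorem keeps the expectation and allows $M$ to be any separable factor. In the next two statements $\omega$ is a free ultrafilter on $\N$, and embeddings are unital and trace preserving.

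\begin{letterthm}\label{thmB}
Let $M$ be a separable factor and $N\subset M$ a co-amenable subfactor with expectation. Then every separable von Neumann subalgebra of $N_\omega$ embeds into $M_\omega$. In particular, if $N$ is McDuff, then $M$ is McDuff.
\end{letterthm}

The case $M_\omega=\C$ is the solution of Popa's problem in \cite{BMO20}. The theorem also has content when both factors are McDuff: since Connes' embedding problem has a negative answer \cite{JNVWY20}, the central sequence algebras of McDuff factors do not all have the same separable subalgebras. The embeddings cannot in general be taken inside $N^\omega$, because $M'\cap N^\omega$ may be trivial even for hyperfinite subfactors of finite index \cite{Bi94}. We obtain an embedding of the whole non-separable algebra $N_\omega$ only under the continuum hypothesis (Remark \ref{rem CH}).

Theorem \ref{thmB} follows from a result on relative commutants, in which $N$ need not be a factor. Choose a faithful normal state $\vp$ on $M$ with $\vp=\vp\circ\rE_N$ and put
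\[
Q_\vp=N'\cap (M^\omega)_{\vp^\omega}.
\]
This algebra has the trace $\vp^\omega$ and contains both $N_\omega$ and $M_\omega$. It equals $N'\cap M^\omega$ when $\vp$ is a trace. We write $\rE_M\colon M^\omega\to M$ for the canonical expectation.

\begin{letterthm}\label{thmC}
Let $M$ be a separable factor and $N\subset M$ a co-amenable subalgebra with expectation.
\begin{enumerate}[\rm (i)]
\item If $M$ is not McDuff, there is a non-zero projection $z\in\cZ(N'\cap M)$, central in $N'\cap M^\omega$, such that $(N'\cap M^\omega)z$ is of type $\I$. It satisfies $\Phi(z)=1$ for every conditional expectation $\Phi\colon N'\to M'$.
\item If $M$ is McDuff, then every separable subfactor of $Q_\vp$ embeds into $M_\omega$, and so does every separable subalgebra $S\subset Q_\vp$ with $\rE_M(S)=\C$.
\item If $N'\cap M=\C$, there is a projection $p\in Q_\vp$ with central support $1$ such that $pQ_\vp p$ and $M_\omega$ have the same separable subalgebras, up to trace preserving isomorphism.
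\end{enumerate}
\end{letterthm}

Remark \ref{rem sharp} shows that ``type $\I$'' cannot be replaced by ``abelian'' in (i). It also shows that (i), unlike Theorem \ref{thmA}, fails without the expectation, even for irreducible inclusions.

As in \cite{BMO20}, the tracial part of the proof starts from the intermediate algebra $P=(N'\cap M^\omega)'\cap M$. When $M$ is not full, $P$ can have infinite index, and we take another route, modelled on Popa's proof that injectivity implies hyperfiniteness \cite{Po86b}. Local quantization gives small projections in $N'\cap M^\omega$ which behave like the Jones projection $e_P$. Inserting them into a F\o lner projection of $\langle M,P\rangle$ produces small, almost central copies of $S$. We patch these by a maximality argument of the kind used in \cite[Theorem 2.1]{Co76} and \cite{Ma18}. For factors of arbitrary type, we borrow from \cite{BMO20} the idea of tensoring with a free Araki--Woods factor and passing to the continuous core. We prove that this operation leaves the entire central sequence algebra unchanged.

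\section{Preliminaries}

Subalgebras are unital von Neumann subalgebras, and ``separable'' means ``with separable predual''.

\subsection{Ultrapowers}\label{sec ultra}
Let $M$ be $\sigma$-finite and let $\omega$ be an ultrafilter on some set. We denote by $M^\omega$ the Ocneanu ultrapower \cite{Oc85,AH14}. Taking weak$^*$ limits along $\omega$ defines a faithful normal conditional expectation $\rE_M\colon M^\omega\to M$. For a faithful normal state $\vp$ we put $\vp^\omega=\vp\circ\rE_M$. If $N\subset M$ is with expectation, then $N^\omega\subset M^\omega$.

Now let $M$ be separable and $\omega$ free on $\N$. Limits of sequences are taken along $\omega$. We use the following standard facts; see \cite[Section 4]{AH14}. The modular group of $\vp^\omega$ is $(\sigma_t^\vp)^\omega$, and $\|[x,\vp^\omega]\|=\lim\|[x_n,\vp]\|$ for $x=(x_n)\in M^\omega$. A bounded sequence $(x_n)$ defines an element of the centralizer $(M^\omega)_{\vp^\omega}$ if and only if $\|[x_n,\vp]\|\to0$, if and only if
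\begin{equation}\label{eq invariant}
\sigma_t^\vp(x_n)-x_n\to0\quad *\text{-strongly, uniformly for $t$ in compact sets.}
\end{equation}
The central sequence algebra is $M_\omega=M'\cap(M^\omega)_{\vp^\omega}$. If $M$ is a factor, then $\rE_M(M_\omega)=\C$, and $M_\omega$ is unchanged when $M$ is replaced by a non-zero corner or by $M\ovt\B(\ell^2)$.

We also need Ocneanu's fast reindexation lemma.

\begin{lem}[{\cite[Lemma 5.3]{Oc85}}]\label{reindex}
Let $D$ be a countably generated von Neumann algebra with $M\subset D\subset M^\omega$. There is an injective normal $*$-homomorphism $\gamma\colon D\to M^\omega$ such that $\gamma|_M=\id$, $\gamma(D\cap M_\omega)\subset D'\cap M_\omega$ and
\[
\rE_M(a\gamma(b))=\rE_M(a)\rE_M(b)\qquad(a,b\in D).
\]
If $D$ is globally invariant under $\sigma^{\vp^\omega}$, then $\gamma$ can be chosen to commute with $\sigma^{\vp^\omega}$.
\end{lem}

\subsection{Correspondences}
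An $M$-$M$-correspondence is a Hilbert space $\cH$ with a $*$-representation $\pi_\cH$ of $M\odot M\op$ whose restrictions to $M$ and $M\op$ are normal. Weak containment $\cH\prec\cK$ means that $\|\pi_\cH(T)\|\le\|\pi_\cK(T)\|$ for all $T$. It is preserved by passing to conjugates and by fusion with a fixed correspondence \cite[Section 1]{AD95}. We write $C^*_{\lambda\cdot\rho}(M)$ for the norm closure of the range of $\pi_{\rL^2(M)}$.

Part (i) below is \cite[Theorem 2.1]{Co76} in type $\II_1$ and \cite[Theorem A]{Ma20} in general. Part (ii) is \cite[Corollary A.3]{BMO20}, in the form given in \cite[Section 2]{IM19}.

\begin{thm}\label{tools}
Let $M$ be a factor.
\begin{enumerate}[\rm (i)]
\item If $M$ is full, then $C^*_{\lambda\cdot\rho}(M)$ contains the compact operators.
\item Let $\cH\ne0$ be an $M$-$M$-correspondence. If there is a conditional expectation from the commutant of the right action onto the left copy of $M$, then $\rL^2(M)\prec\cH\otimes_M\overline{\cH}$.
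\end{enumerate}
\end{thm}

\subsection{Co-amenable inclusions}\label{sec coamenable}
If $N\subset M$ is co-amenable, then so are the following inclusions \cite[Sections 2.6 and 3]{BMO20}:
\begin{itemize}
\item $P\subset M$, for any intermediate subalgebra $P$;
\item $pNp\subset pMp$, for any projection $p\in N$ with central support $1$ in $N$;
\item $N\ovt K\subset M\ovt K$, for any von Neumann algebra $K$;
\item the inclusion of continuous cores $c(N)\subset c(M)$, if $N$ is with expectation.
\end{itemize}

Suppose that $M$ is a factor and $\Phi\colon N'\to M'$ is a conditional expectation. Since $\Phi$ is $M'$-bimodular, it maps $N'\cap M$ into $\cZ(M')=\C$. If $e\in N'\cap M$ is a projection with $\Phi(e)\ne0$, then $T\mapsto\Phi(e)^{-1}\Phi(T)e$ is a conditional expectation from $eN'e$ onto $M'e$. In that case $Ne\subset eMe$ is co-amenable.

\section{Proof of the first main theorem}

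Call an $M$-$M$-correspondence $\cH$ \emph{essential} if $\|\pi_\cH(T)\|$ is at most the essential norm of $\pi_{\rL^2(M)}(T)$ for every $T\in M\odot M\op$. Essential correspondences are weakly contained in $\rL^2(M)$, and direct sums of them are essential. Note that $V^*V\in N'\cap M$ for every bounded $N$-$M$-bimodular map $V\colon\rL^2(M)\to\cH$.

\begin{lem}\label{essential}
Let $M$ be a full factor, $N\subset M$ a subalgebra and $\Phi\colon N'\to M'$ a conditional expectation. If $\cH$ is essential and $V\colon\rL^2(M)\to\cH$ is bounded and $N$-$M$-bimodular, then $\Phi(V^*V)=0$.
\end{lem}
\begin{proof}
Suppose that the scalar $t=\Phi(V^*V)$ is non-zero. If $T\in\B(\cH)$ commutes with the left action of $M$, then $V^*TV\in N'$. The map $T\mapsto t^{-1}\Phi(V^*TV)\in M'$ is unital and completely positive, and it sends the right action of $y\in M$ on $\cH$ to the right action of $y$ on $\rL^2(M)$. So it defines a conditional expectation from the commutant of the left action on $\cH$ onto the right copy of $M$. Theorem \ref{tools}(ii), applied to $\overline{\cH}$, gives the first containment in
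\[
\rL^2(M)\prec\overline{\cH}\otimes_M\cH\prec\rL^2(M)\otimes_M\cH=\cH .
\]
The second holds because $\overline{\cH}\prec\rL^2(M)$. As $\cH$ is essential, the quotient map to the Calkin algebra must then be isometric on $C^*_{\lambda\cdot\rho}(M)$. This contradicts Theorem \ref{tools}(i).
\end{proof}

Such maps $V$ arise from the ultrapower.

\begin{lem}\label{ultra essential}
Let $N\subset M$ be $\sigma$-finite von Neumann algebras and let $a\in N'\cap M^\omega$ satisfy $\rE_M(a)=0$. There are an essential correspondence $\cH$ and a bounded $N$-$M$-bimodular map $V\colon\rL^2(M)\to\cH$ with $V^*V=\rE_M(a^*a)$.
\end{lem}
\begin{proof}
Write $a=(a_i)$ and let $V\xi$ be the class of $(a_i\xi)$ in the Hilbert space ultrapower of $\rL^2(M)$, on which $\B(\rL^2(M))$ acts diagonally. The map $V$ is $N$-$M$-bimodular, and
\[
\langle x(V\xi)y,V\xi\rangle=\langle\rE_M(a^*xa)\xi y,\xi\rangle\qquad(x,y\in M,\ \xi\in\rL^2(M)).
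\]
This expression is normal in $x$ and in $y$. Hence the closed $M$-$M$-bimodule $\cH$ generated by the range of $V$ is a correspondence. Since $\rE_M(a)=0$, the vectors of $\cH$ are represented by weakly null families. Compact operators annihilate such vectors, so $\cH$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\mathcal V$ be the class of bounded $N$-$M$-bimodular maps from $\rL^2(M)$ to essential correspondences. It is stable under right multiplication by $N'\cap M$ and under taking polar parts. Choose a maximal family of pairwise orthogonal non-zero projections of the form $V_j^*V_j$ with $V_j\in\mathcal V$. Put $W=\bigoplus_jV_j\in\mathcal V$ and $z=1-W^*W\in N'\cap M$. Then
\begin{equation}\label{eq kill}
Vz=0\qquad\text{for all }V\in\mathcal V,
\end{equation}
since otherwise the polar part of $Vz$ would enlarge the family. Taking $V=Wu$ with $u\in\cU(N'\cap M)$ gives $(1-z)uz=0$, so $z\in\cZ(N'\cap M)$. By Lemma \ref{essential}, $\Phi(z)=1$ for every conditional expectation $\Phi\colon N'\to M'$. In particular $z\ne0$.

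Let $\omega$ be any ultrafilter and $b\in N'\cap M^\omega$. Then $\rE_M(b)\in N'\cap M$. Put $a=b-\rE_M(b)$. Lemma \ref{ultra essential} and \eqref{eq kill} give $\rE_M(za^*az)=0$, so $bz=\rE_M(b)z$. The same argument for $b^*$ gives $zb=z\rE_M(b)=bz$. Thus $z$ is central in $N'\cap M^\omega$ and $(N'\cap M^\omega)z=(N'\cap M)z$.

Finally, suppose that $N$ is with expectation. By Takesaki's theorem, so is $D=N'\cap M$. Hence $D^\omega\subset N'\cap M^\omega$, and $D^\omega z=Dz$. A non-zero diffuse summand of $Dz$ would have a faithful normal state with diffuse centralizer; this is clear in the semifinite case and follows from \cite[Theorem 11.1]{HS90} in type $\III$. A weakly null sequence of unitaries in that centralizer would define an element of $D^\omega z$ outside $Dz$, for $\omega$ free on $\N$. So $Dz$ is atomic.
\end{proof}

\begin{rem}\label{rem nonfull}
By Section \ref{sec coamenable}, the inclusion $Nz\subset zMz$ is again co-amenable. One cannot always take $z=1$: consider $N=pMp\oplus\C(1-p)$ in a full $\II_1$ factor.

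Also, $N$ can be McDuff in Theorem \ref{thmA}, even if it is irreducible. Let the finitary permutation group $S_\infty$ act on $B=L(\F_\infty)$ by permuting the generators. The action is outer and $N=B\rtimes S_\infty$ is McDuff. The basic construction $M=\langle N,B\rangle\cong B\ovt\B(\ell^2)$ is full. The inclusion $N\subset M$ is irreducible and co-amenable, because $M'\subset N'$ is anti-isomorphic to $B\subset N$. So Theorem \ref{thmB} needs the expectation.
\end{rem}

\section{Co-amenable subalgebras of arbitrary factors}

Throughout this section, $M$ is a separable factor and $N\subset M$ is a co-amenable subalgebra with expectation. We fix a faithful normal state $\vp=\vp\circ\rE_N$ and a free ultrafilter $\omega$ on $\N$. The algebra $Q=N'\cap M^\omega$ is globally invariant under $\sigma^{\vp^\omega}$, and $Q_\vp$ is the centralizer of $\vp^\omega|_Q$.

We say that a separable subalgebra $S\subset Q_\vp$ is \emph{admissible} if
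\begin{itemize}
\item $S$ commutes with some $\II_1$ subfactor of $Q_\vp$, and
\item $S$ is a factor or $\rE_M(S)=\C$.
\end{itemize}
Theorems \ref{thmB} and \ref{thmC} will be deduced from the following statement.

\begin{thm}\label{key}
Every admissible subalgebra of $Q_\vp$ embeds into $M_\omega$.
\end{thm}

\subsection{The tracial case}
In this subsection $M$ is a $\II_1$ factor and $\vp=\tau$, so that $Q_\vp=Q$. The algebra $P=Q'\cap M$ contains $N$, and is therefore co-amenable in $M$. For a rectangular matrix $x$ over $M^\omega$ we put $\|x\|_2^2=\sum_{j,k}\|x_{jk}\|_2^2$. Elements of $M^\omega$ multiply matrices entrywise.

The first lemma is a variant of \cite[Lemma 3.4]{BMO20}.

\begin{lem}\label{square}
We have $\rE_{Q'\cap M^\omega}(x)=\rE_P(x)$ for all $x\in M$.
\end{lem}
\begin{proof}
The element $y=\rE_{Q'\cap M^\omega}(x)$ is the unique element of minimal $2$-norm in the closed convex hull $C$ of $\{uxu^*\mid u\in\cU(Q)\}$. Countably many unitaries of $Q$ suffice to approximate it. Let $D$ be generated by these unitaries and $M$, and take $\gamma$ from Lemma \ref{reindex}. Since $\gamma$ fixes $M$, it maps $D\cap Q$ into $Q$, and so $\gamma(y)\in C$. As $\gamma$ preserves the trace, $\gamma(y)=y$. Therefore $\|y\|_2^2=\tau(y^*\gamma(y))=\|\rE_M(y)\|_2^2$. Hence $y\in Q'\cap M=P$, and $y=\rE_P(x)$.
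\end{proof}

Next we put Popa's F\o lner condition in matrix form.

\begin{lem}\label{folner}
Let $F\subset\cU(M)$ be finite and $\ve>0$. There is a row $m=(m_1,\dots,m_n)$ over $M$ such that $r=\rE_P(m^*m)\in M_n(P)$ is a non-zero projection, $m=mr$, and the matrices $a_u=\rE_P(m^*um)$ are contractions satisfying
\[
\sum_{u\in F}\|um-ma_u\|_2^2<\ve^2\|r\|_2^2 .
\]
\end{lem}
\begin{proof}
Equip the basic construction $\langle M,P\rangle$ with its canonical trace. By co-amenability, $\rL^2(\langle M,P\rangle)$ has almost $M$-central positive unit vectors \cite[Theorem 2.1]{OP10}. Passing to a spectral projection by \cite[Theorem 1.2.2]{Co76}, we get a projection $f$ of finite trace with
\begin{equation}\label{eq folner}
\sum_{u\in F}\|[u,f]\|_2^2<\ve^2\|f\|_2^2 .
\end{equation}
Approximate $f$ in $2$-norm by a self-adjoint element $T=\sum_{j=1}^nx_je_Py_j$ with $x_j,y_j\in M$. No projection is closer to $T$ in $2$-norm than $1_{[1/2,\infty)}(T)$, so this projection is within $2\|T-f\|_2$ of $f$. We may thus assume that $f=1_{[1/2,\infty)}(T)$.

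Then $f=Tg(T)T^*$ for a bounded Borel function $g\ge0$. Define a positive matrix $b\in M_n(P)$ by $b_{jk}e_P=e_Py_jg(T)y_k^*e_P$, and put $m=(x_1,\dots,x_n)b^{1/2}$. The row $V=me_P$ satisfies $VV^*=f$ and $V^*V=re_P$. Hence $r$ is a projection, $m=mr$ and $\|r\|_2=\|f\|_2$. Moreover $a_ue_P=V^*uV$ is a contraction, and $(um-ma_u)e_P=(1-f)uV$. So $\|um-ma_u\|_2\le\|[u,f]\|_2$, and \eqref{eq folner} applies.
\end{proof}

\begin{df}
A tracial von Neumann algebra $(S,\tau)$ is \emph{locally central} in a $\II_1$ factor $M$ if, for every finite $F\subset M$ and $\ve>0$, there is a (possibly non-unital) $*$-homomorphism $\theta\colon S\to M^\omega$ such that $e=\theta(1)$ is non-zero and
\[
\tau(\theta(s))=\tau(e)\tau(s),\qquad\|[\theta(s),x]\|_2\le\ve\|s\|\,\|e\|_2\qquad(s\in S,\ x\in F).
\]
\end{df}

The next lemma is the main step.

\begin{lem}\label{local}
Every admissible subalgebra $S\subset Q$ is locally central in $M$.
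\end{lem}
\begin{proof}
We may assume that $F=F^*\subset\cU(M)$, and it suffices to obtain the estimate with $12\ve$ in place of $\ve$. Take $m$, $r$ and $a_u$ from Lemma \ref{folner}. By Lemma \ref{square}, the entries of $m^*m-r$ are orthogonal to $Q'\cap M^\omega$. The algebra $Q$ contains a $\II_1$ factor, so it is of type $\II_1$. Local quantization (Lemma \ref{quantization}) gives a partition of unity $(q_i)$ in a $\II_1$ subfactor of $Q$ with $\tau(q_i)\le1/n$ and
\[
\sum_i\|q_i(m^*m-r)q_i\|_2^2<\ve^2\|r\|_2^2 .
\]
We have $\sum_i\|yq_i\|_2^2=\|y\|_2^2$ for every matrix $y$. So one of these projections, say $q$, satisfies
\begin{equation}\label{eq q}
\|q(m^*m-r)q\|_2^2+\sum_{u\in F}\|(um-ma_u)q\|_2^2<2\ve^2\|rq\|_2^2 .
\end{equation}

Since $Q$ commutes with $P$, the matrix $rq$ is a non-zero projection, and its non-normalized trace is at most $n\tau(q)\le1$. The row $w=mq$ has right support below $rq$. As $M^\omega$ is a $\II_1$ factor, the polar part of $w$ extends to a row $v$ over $M^\omega$ with $v^*v=rq$ and $w=v|w|$. Using $|1-t|\le|1-t^2|$ for $t\ge0$ and \eqref{eq q}, we get
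\[
\|v-w\|_2=\big\|rq-|w|\big\|_2\le\|rq-w^*w\|_2\le2\ve\|rq\|_2 .
\]
Since $uw-wa_u=(um-ma_u)q$, it follows that
\begin{equation}\label{eq intertwine}
\|uv-va_u\|_2\le6\ve\|rq\|_2\qquad(u\in F).
\end{equation}

Every $y\in qQq$ commutes with $rq$ and with all $a_u$. Hence $y\mapsto vyv^*$ is a $*$-homomorphism from $qQq$ to $M^\omega$. It maps $q$ to $e=vv^*$, and $\|e\|_2=\|rq\|_2$. Since $a_u^*=a_{u^*}$, we have
\[
[u,vyv^*]=(uv-va_u)yv^*+vy(va_{u^*}-u^*v)^* .
\]
So \eqref{eq intertwine} gives $\|[u,vyv^*]\|_2\le12\ve\|y\|\|e\|_2$. Also $\tau(vyv^*)=\tau(hy)$, where $h=\sum_jr_{jj}\in P$.

It remains to move $S$ into $qQq$. Let $R_0\subset Q$ be a $\II_1$ factor commuting with $S$, and pick a projection $q_0\in R_0$ with $\tau(q_0)=\tau(q)$. Both $q$ and $q_0$ lie in subfactors of $Q$, so their center valued traces in $Q$ are the same scalar. Thus $q=cq_0c^*$ for some $c\in\cU(Q)$. Define
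\[
\theta(s)=v\,csq_0c^*\,v^*\qquad(s\in S).
\]
This is a $*$-homomorphism with the required commutator estimate. Since $h$ commutes with $c$, and $hs$ commutes with the factor $R_0$, we have $\tau(\theta(s))=\tau(hsq_0)=\tau(hs)\tau(q)$. Finally $\tau(hs)=\tau(h)\tau(s)$, either because $S$ is a factor commuting with $h$ or because $\rE_M(s)$ is a scalar.
\end{proof}

We now assemble these small copies of $S$ into a unital one.

\begin{lem}\label{patching}
Let $S$ be a separable tracial von Neumann algebra which is locally central in $pMp$ for every non-zero projection $p\in M$. Then $S$ embeds into $M_\omega$.
\end{lem}
\begin{proof}
Let $\Gamma\subset\cU(S)$ be a countable subgroup generating $S$. Fix finite sets $\Sigma\subset\Gamma$ and $F\subset M$, and $\ve>0$. By a \emph{piece} we mean a non-zero projection $e\in M$ together with a map $\alpha$ from $\Gamma$ to the unit ball of $eMe$ such that $\alpha(1)=e$ and, for $g,h\in\Sigma$ and $x\in F$,
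\begin{gather*}
\|\alpha(g)\alpha(h)-\alpha(gh)\|_2\le\ve\|e\|_2,\qquad|\tau(\alpha(g))-\tau(e)\tau(g)|\le\ve\tau(e),\\
\|[\alpha(g),exe]\|_2\le\ve\|e\|_2 .
\end{gather*}
Every non-zero projection $p\in M$ dominates the projection $e$ of a piece such that
\begin{equation}\label{eq piece}
\|[e,pxp]\|_2\le\ve\|e\|_2\qquad(x\in F).
\end{equation}
Indeed, take $\theta\colon S\to(pMp)^\omega$ for the set $pFp$ and for $\ve/2$. Lift $\theta(1)$ to projections $e_n\le p$, and each $\theta(g)$ with $g\ne1$ to contractions in $e_nMe_n$. Since $\lim\tau(e_n)>0$, the finitely many inequalities hold for $\omega$-almost every $n$.

Consider families of pieces $(e_i,\alpha_i)$ with pairwise orthogonal $e_i$ such that, for $p=1-\sum_ie_i$,
\begin{equation}\label{eq zorn}
\Big\|x-pxp-\sum_ie_ixe_i\Big\|_2^2\le\ve^2\tau(1-p)\qquad(x\in F).
\end{equation}
This condition passes to increasing unions, so there is a maximal family. If $p\ne0$, add a piece $(e,\alpha)$ as in \eqref{eq piece}. The element inside the norm in \eqref{eq zorn} then changes by $ex(p-e)+(p-e)xe$. This term is orthogonal to it and has $2$-norm $\|[e,pxp]\|_2$. So \eqref{eq zorn} still holds, contradicting maximality.

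Hence $p=0$. The contractions $\alpha(g)=\sum_i\alpha_i(g)$ satisfy $\alpha(1)=1$ and
\[
\|\alpha(g)\alpha(h)-\alpha(gh)\|_2\le\ve,\qquad|\tau(\alpha(g))-\tau(g)|\le\ve,\qquad\|[\alpha(g),x]\|_2\le3\ve
\]
for $g,h\in\Sigma$ and $x\in F$. Let $\Sigma$ exhaust $\Gamma$, let $F$ exhaust a countable $\|\cdot\|_2$-dense subset of $M$, and let $\ve\to0$. We obtain a trace preserving homomorphism $\Gamma\to\cU(M_\omega)$, which extends to an embedding of $S$.
\end{proof}

\subsection{Reduction to the tracial case}
We return to factors of arbitrary type. For full $M$, the equality $\iota(M_\omega)=\tM_\omega$ below says that $\tM$ is full, which follows from \cite{HMV19,Ma19} as in \cite{BMO20}. We give a direct proof for every $M$.

\begin{prop}\label{reduction}
There are a separable $\II_1$ factor $\tM$, independent of $\omega$, a co-amenable subalgebra $\tN\subset\tM$ containing a $\II_1$ factor, and an embedding $\iota\colon Q_\vp\to\tN'\cap\tM^\omega$ such that $\iota(M_\omega)=\tM_\omega$. Moreover, $\rE_{\tM}(\iota(s))$ is a scalar whenever $\rE_M(s)$ is.
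\end{prop}
\begin{proof}
Let $(K,\psi)$ be the free Araki--Woods factor \cite{Sh97} of the direct sum of the regular representation and two trivial representations of $\R$, with its free quasi-free state. Let $\xi_\psi\in\rL^2(K)$ be the corresponding vector. We use three properties.
\begin{enumerate}[\rm (a)]
\item $K$ is a separable factor of type $\III_1$.
\item The representation $(\Delta_\psi^{it})_t$ contains the regular representation of $\R$.
\item $K_\psi$ contains $L(\F_2)$, and the conjugation representation of $\F_2$ on $\rL^2(K)\ominus\C\xi_\psi$ has spectral gap.
\end{enumerate}
Property (c) holds because $L(\F_2)$ is a free product component of $(K,\psi)$: the representation is a multiple of the regular one on $\rL^2(K)\ominus\ell^2(\F_2)$, and $\F_2$ is not inner amenable.

Put $\sigma=\sigma^\vp\otimes\sigma^\psi$. The core $\cM=c(M\ovt K)$ is the subalgebra of $\B(\rL^2(\R))\ovt M\ovt K$ generated by the translations $\lambda_t$ and the functions $\pi(a)\colon t\mapsto\sigma_{-t}(a)$, for $a\in M\ovt K$. Let $\cN=c(N\ovt K)\subset\cM$. By (a), both $\cM$ and $c(K)\subset\cN$ are $\II_\infty$ factors. Fix a non-zero projection $q\in L(\R)$ of finite trace and put
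\[
\tM=q\cM q,\qquad\tN=q\cN q .
\]
Then $\tN$ contains the $\II_1$ factor $qc(K)q$, and it is co-amenable in $\tM$ by Section \ref{sec coamenable}. The slice map $\id\otimes\vp\otimes\psi$ is the trace preserving expectation of $\cM$ onto $L(\R)$. So $\tau(q\pi(a)q)=\vp(a)$ for $a\in M$.

For bounded sequences, write $x_n\sim y_n$ if $x_n-y_n\to0$ $*$-strongly. Let $s=(s_n)\in Q_\vp$. By \eqref{eq invariant}, $\pi(s_n)\sim1\otimes s_n\otimes1$. Thus $\pi(s_n)$ asymptotically commutes with $L(\R)$, and in particular with $q$. It also asymptotically commutes with $\pi(N)$ and $\pi(K)$, hence with a dense $*$-subalgebra of $\cN$. Therefore $\iota(s)=(q\pi(s_n)q)_n$ defines a trace preserving $*$-homomorphism $Q_\vp\to\tN'\cap\tM^\omega$. It satisfies $\rE_{\tM}(\iota(s))=q\pi(\rE_M(s))q$. Taking $N=M$ in this argument shows that $\iota(M_\omega)\subset\tM_\omega$.

We prove the reverse inclusion. Since $\cM\cong\tM\ovt\B(\ell^2)$, each element of $\tM_\omega$ has the form $(qx_nq)_n$, where $(x_n)$ is bounded in $\cM$ and $[x_n,a]\sim0$ for all $a\in\cM$. It suffices to find $(y_n)\in M_\omega$ with $x_n\sim\pi(y_n)$.

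Put $x_n'=(\id\otimes\id\otimes\psi)(x_n)\in\B(\rL^2(\R))\ovt M$. For $g\in\F_2$ we have $\pi(u_g)=1\otimes1\otimes u_g$, and $x_n$ commutes with the right action of $K$. So for $\zeta\in\rL^2(\R)\otimes\rL^2(M)$, the vectors $x_n(\zeta\otimes\xi_\psi)$ are asymptotically invariant under conjugation by $\F_2$ in the last leg. By (c),
\[
\|x_n(\zeta\otimes\xi_\psi)-x_n'\zeta\otimes\xi_\psi\|\to0 .
\]
Applying the right action of $K$, and arguing in the same way for $x_n^*$, we get $x_n\sim x_n'\otimes1$.

Let $\mathcal A$ be the $C^*$-algebra of all $T\in\B(\rL^2(\R))$ with $[x_n',T\otimes1]\sim0$. It contains $L(\R)$. For $b\in K$ we have $[x_n'\otimes1,\pi(b)]\sim0$. Slicing the last leg, we see that $\mathcal A$ contains multiplication by the function $t\mapsto\langle\Delta_\psi^{-it}b\xi_\psi,\eta\rangle$, for every $\eta\in\rL^2(K)$. By (b), the closed linear span of these functions contains $C_0(\R)$. Hence $\mathcal A$ contains $C_0(\R)\cdot C^*_\lambda(\R)$, and so all compact operators.

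Fix a unit vector $f\in\rL^2(\R)$, with vector state $\omega_f$, and put $y_n=(\omega_f\otimes\id)(x_n')\in M$. Asymptotic commutation with rank one operators gives $x_n'\sim1\otimes y_n$. The automorphisms $\id\otimes\sigma_t$ and $\Ad(\lambda_t)$ agree on $\cM$, so
\[
\sigma_t^\vp(y_n)-y_n=(\omega_{\lambda_{-t}f}\otimes\id)(x_n'-1\otimes y_n).
\]
As $t\mapsto\lambda_{-t}f$ is norm continuous, $(y_n)$ satisfies \eqref{eq invariant}. Thus $(y_n)\in(M^\omega)_{\vp^\omega}$ and $\pi(y_n)\sim1\otimes y_n\otimes1\sim x_n$. Finally $\pi([y_n,a])\sim[x_n,\pi(a)]\sim0$ for $a\in M$, so $(y_n)\in M_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The map $\iota$ of Proposition \ref{reduction} preserves admissibility. So we may assume that $M$ is a $\II_1$ factor, $\vp=\tau$, and $N$ contains a $\II_1$ factor $N_0$. Let $p\in N_0$ be a non-zero projection. Then $pNp\subset pMp$ is co-amenable. The map $s\mapsto sp$ is an isomorphism of $Q$ onto $(pNp)'\cap(pMp)^\omega$, and it preserves the normalized traces because $Q$ commutes with the factor $N_0$. It also preserves admissibility. By Lemma \ref{local}, any admissible $S$ is locally central in $pMp$. Every projection of $M$ is unitarily conjugate to one in $N_0$, so Lemma \ref{patching} applies.
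\end{proof}

\subsection{Proofs of Theorems \ref{thmB} and \ref{thmC}}
One more lemma is needed to pass from $Q_\vp$ to $Q$ when $\vp$ is not a trace.

\begin{lem}\label{types}
Let $z$ be the largest central projection of $Q$ such that $Qz$ is of type $\I$, and let $e=1-z$. Then $Q_\vp z$ is of type $\I$, and $Q_\vp e$ is zero or of type $\II_1$.
\end{lem}
\begin{proof}
The algebra $Q_\vp z$ is with expectation in $Qz$, so it is of type $\I$ \cite{To59}. Suppose that $e\ne0$. Put $D=Qe$ and $\phi=\vp^\omega|_D$, and fix $k\ge2$. We claim that $\phi$ is a norm limit of positive normal functionals, each of which commutes with some unital copy of $M_k(\C)$ in $D$.

We may treat the finite and properly infinite summands separately. If $D$ is of type $\II_1$, approximate the density of $\phi$ by densities with finite spectrum. If $D$ is properly infinite, we use the Main Theorem of Haagerup and St\o rmer \cite{HS90}. They associate with each $\phi\in D_*^+$ a positive normal functional $\widehat\phi$ on $\cZ(c(D))$. This assignment is additive on functionals with orthogonal supports and invariant under conjugation by isometries. Their theorem says that
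\[
\inf_{u\in\cU(D)}\|u\phi'u^*-\phi\|=\|\widehat{\phi'}-\widehat\phi\| .
\]
It also says that, for $D$ properly infinite without type $\I$ summand, the range of $\phi\mapsto\widehat\phi$ is the cone of all positive normal $\chi$ with $\chi\circ\vartheta_t\ge\exp(-t)\chi$ for $t\ge0$, where $\vartheta$ is the dual action. So there is $\phi_0$ with $\widehat{\phi_0}=\widehat\phi/k$. Take isometries $w_1,\dots,w_k\in D$ with $\sum_iw_iw_i^*=e$. The functional $\phi'=\sum_iw_i\phi_0w_i^*$ commutes with the matrix units $w_iw_j^*$ and satisfies $\widehat{\phi'}=\widehat\phi$. This proves the claim.

There is a $\vp^\omega$-preserving expectation of $M^\omega$ onto $Q$. So for each $\delta>0$, the claim gives $k\times k$ matrix units $(e_{ij})$ in $Q$ with $\sum_ie_{ii}=e$ and $\|[e_{ij},\vp^\omega]\|<\delta$. Since $N$ is separable, a diagonal argument on representing sequences (see Section \ref{sec ultra}) gives such matrix units in $Q_\vp$. Thus the finite algebra $Q_\vp e$ contains $M_k(\C)$ unitally for every $k$, and it is of type $\II_1$.
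\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We first note that
\begin{equation}\label{eq mcduff}
\text{if $Q_\vp$ is of type $\II_1$, then $M$ is McDuff.}
\end{equation}
Indeed, $Q_\vp$ then contains a $\II_1$ factor, which we can write as $M_2(\C)\otimes R_0$. So $M_2(\C)$ is admissible, and it embeds into $M_\omega$ by Theorem \ref{key}.

(i) Let $z$ and $e$ be as in Lemma \ref{types}. We may assume that $e\ne0$. Choose a hyperfinite $\II_1$ factor $R_0\subset Q_\vp e$ with unit $e$. Apply Lemma \ref{reindex} to the algebra generated by $M$ and $R_0$, with $\gamma$ commuting with the modular group. Then $\gamma(R_0)\subset Q_\vp$. The algebra $Q_\vp z$ is finite of type $\I$, so it contains no $\II_1$ factor, and $z\gamma(e)=0$. Hence
\[
\rE_M(z)(1-\rE_M(z))=\rE_M(z\gamma(e))=0 .
\]
This gives $\rE_M((z-\rE_M(z))^2)=0$, so $z\in M$. As $z$ is central in $Q$, it lies in $\cZ(N'\cap M)\cap M_\vp$.

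Suppose that $\Phi(e)\ne0$ for some conditional expectation $\Phi\colon N'\to M'$. Then $Ne\subset eMe$ is co-amenable. Moreover, $Ne$ is globally invariant under the modular group of $\vp|_{eMe}$, and the algebra $Q_\vp$ attached to this inclusion is $Q_\vp e$, which is of type $\II_1$. By \eqref{eq mcduff}, $eMe$ is McDuff. Then so is $M$, contrary to the assumption. Thus $\Phi(z)=1$ for all $\Phi$, and $z\ne0$.

(ii) Let $S$ be as in the statement, and take a hyperfinite $\II_1$ factor $R_0\subset M_\omega$. Apply Lemma \ref{reindex} to the algebra generated by $M$, $S$ and $R_0$. The $\II_1$ factor $\gamma(R_0)\subset M_\omega\subset Q_\vp$ commutes with $S$. So $S$ is admissible, and Theorem \ref{key} applies.

(iii) If $M$ is full, then $Q_\vp=M_\omega=\C$ by Theorem \ref{thmA}. If $M$ is McDuff, we can take $p=1$ by (ii), because $\rE_M(Q)\subset N'\cap M=\C$ and $M_\omega\subset Q_\vp$. In the remaining case $M_\omega$ is diffuse abelian, so $Q_\vp$ is diffuse. By (i) and Lemma \ref{types}, it is of type $\I$. Let $p\in Q_\vp$ be an abelian projection with central support $1$. Then $pQ_\vp p$ and $M_\omega$ are both diffuse abelian, so each of them contains every separable abelian tracial von Neumann algebra.
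\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We have $N_\omega\subset Q_\vp$, and $\rE_M(N_\omega)=\C$ because $N$ is a factor. If $M$ is McDuff, we conclude by Theorem \ref{thmC}(ii).

Suppose that $M$ is not McDuff. By \eqref{eq mcduff}, the finite algebra $Q_\vp$ has a type $\I$ summand. So its unital subalgebra $N_\omega$ is not of type $\II_1$, and must be abelian. If $M$ is not full, then $M_\omega$ is diffuse and contains every separable abelian tracial von Neumann algebra. If $M$ is full, then $N_\omega=\C$ by \cite[Corollary B]{BMO20}.
\end{proof}

\begin{rem}\label{rem CH}
Under the continuum hypothesis, all of $N_\omega$ embeds into $M_\omega$ in Theorem \ref{thmB}. Indeed, $N_\omega$ then has density character at most $\aleph_1$, and it satisfies the universal theory of $M_\omega\cong\tM_\omega$ by the theorem. So it embeds into the $\aleph_1$-saturated algebra $(\tM_\omega)^\omega\subset\tM_{\omega\otimes\omega}$. The last algebra is isomorphic to $\tM_\omega$ under the continuum hypothesis. See \cite{FHS14} for these model theoretic facts.
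\end{rem}

\begin{rem}\label{rem sharp}
One family of examples shows that Theorem \ref{thmC}(i) is sharp in two ways. Let $\F_2=\langle a_1,a_2\rangle$ act on $I=\Z\sqcup\Z\sqcup\F_2$, where $a_j$ shifts the $j$-th copy of $\Z$, fixes the other copy and translates $\F_2$. The Bernoulli action on $X=\{0,1\}^I$ is free and weakly mixing. Put $B=\rL^\infty(X)\rtimes\F_2$. Since $\F_2$ is not inner amenable, $B_\omega\subset\rL^\infty(X)^\omega$ \cite{Ch82}. So $B$ is not McDuff.

Fix $\zeta\ne1$ of modulus one. Let $\beta_j$ be the automorphism of $B$ which multiplies $u_{a_j}$ by $\zeta$ and fixes $\rL^\infty(X)$ and the other generator. By weak mixing, $\beta_1$ and $\beta_2$ define an outer action $\beta$ of the discrete group $\Lambda=\langle\zeta\rangle\times\langle\zeta\rangle$. Rokhlin's lemma, applied to the shift on the $j$-th copy of $\{0,1\}^\Z$, gives a unitary $w_j\in\rL^\infty(X)^\omega$ with $w_jxw_j^*=\beta_j(x)$ for $x\in B$.

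Let $A$ be the twisted group von Neumann algebra of $\Lambda$ whose canonical generators satisfy $v_1v_2=\zeta v_2v_1$. Let $N$ be the corresponding twisted crossed product of $B$ by $\beta$, and put
\[
M=\langle N,B\rangle=\B(\rL^2(A))\ovt B .
\]
As in Remark \ref{rem nonfull}, $N\subset M$ is irreducible and co-amenable. The factor $M$ is not McDuff. Inside $M$, the algebra $N$ is generated by $A\otimes1$ and the diagonal operators $\sum_{g\in\Lambda}e_{gg}\otimes\beta_g^{-1}(x)$, for $x\in B$. Since $M^\omega=\B(\rL^2(A))\ovt B^\omega$ \cite[Lemma 2.8]{MT16}, the algebra $N'\cap M^\omega$ lies in $A'\ovt B^\omega$ and is finite. It contains the unitaries $W_j=\rho(v_j)\otimes w_j^*$, where $\rho$ denotes right multiplication, and these satisfy $W_2W_1=\zeta W_1W_2$.

If $\zeta$ has finite order, then $N\subset M$ is an irreducible finite index inclusion of $\II_1$ factors and $N'\cap M^\omega$ is not abelian. So ``type $\I$'' cannot be improved to ``abelian'' in (i), and the projection $p$ in (iii) is needed. If $\zeta$ has infinite order, the relation between $W_1$ and $W_2$ has no finite dimensional solution, so $N'\cap M^\omega$ is of type $\II_1$. Hence (i) fails without the expectation.
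\end{rem}

\appendix

\section{Local quantization inside a subfactor}

The following lemma is a form of Popa's local quantization principle \cite{Po81}, \cite[Appendix A.1]{Po94}; see also \cite[Section 3]{FIT26}. We include a proof because we need the projections to lie in a subfactor of $Q$.

\begin{lem}\label{quantization}
Let $(\cM,\tau)$ be a tracial von Neumann algebra and $Q\subset\cM$ a subalgebra of type $\II_1$. Let $X\subset\cM$ be a finite set orthogonal to $Q'\cap\cM$, and let $\delta>0$. There are a $\II_1$ subfactor $R\subset Q$ and a finite partition of unity $(q_i)$ in $R$ such that $\tau(q_i)\le\delta$ and $\sum_{x\in X}\sum_i\|q_ixq_i\|_2^2<\delta$.
\end{lem}
\begin{proof}
Embedding $Q$ diagonally in $\cM^{\oplus X}$, we may assume that $X=\{x\}$. Write $B^c=B'\cap\cM$. We use the following fact twice.
\begin{itemize}
\item[$(*)$] If $y\ne0$ is orthogonal to $B^c$, there is a self-adjoint unitary $v\in B$ with $\|[v,y]\|_2>\frac12\|y\|_2$.
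\end{itemize}
Indeed, $0$ lies in the closed convex hull of $\{uyu^*\mid u\in\cU(B)\}$, so $\|[u,y]\|_2>\|y\|_2$ for some $u\in\cU(B)$. The real and imaginary parts of $u$ are norm limits of convex combinations of self-adjoint unitaries, and $(*)$ follows.

We first construct $R$. Let $A\subset Q$ be a matrix subfactor and suppose that $y=\rE_{A^c}(x)$ is non-zero. Then $y$ is orthogonal to $(A'\cap Q)^c=A\otimes Q^c$. Take $v\in A'\cap Q$ as in $(*)$. As $A'\cap Q$ is of type $\II_1$, we can write $v=p_1+p_2-p_3-p_4$ for a partition of unity in $A'\cap Q$ with $p_1$ equivalent to $p_2$ and $p_3$ equivalent to $p_4$. Then
\[
v=(p_1-p_2+p_3-p_4)(p_1-p_2-p_3+p_4).
\]
One of these two unitaries, say $v'$, satisfies $\|[v',y]\|_2>\frac14\|y\|_2$, and it lies in a unital copy of $M_2(\C)$ in $A'\cap Q$. For $A_1=A\otimes M_2(\C)$ we get $\|y-\rE_{A_1^c}(y)\|_2>\frac18\|y\|_2$, whence
\[
\|\rE_{A_1^c}(x)\|_2^2\le\tfrac{63}{64}\|\rE_{A^c}(x)\|_2^2 .
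\]
If $y=0$, any unital copy of $M_2(\C)$ gives this inequality. Starting from $\C$, we obtain an increasing sequence of subfactors $A_k\cong M_{2^k}(\C)$. They generate a $\II_1$ factor $R\subset Q$ with $\rE_{R^c}(x)=0$.

Write $x=x_1+x_2$ with $x_1\in R\ovt R^c$ and $x_2$ orthogonal to $R\ovt R^c$. For large $k$, $x_1$ is as close as we like in $2$-norm to an element $x_1'\in(A_k\ominus\C)\otimes R^c$. In $A_{2k}\cong A_k\otimes A_k$, let $(q_i)$ be the rank one projections onto an orthonormal basis of maximally entangled vectors. Then $q_iaq_i=\tau(a)q_i$ for $a\in A_k$, so $q_ix_1'q_i=0$ for all $i$.

Refining the partition does not increase $\sum_i\|q_iyq_i\|_2^2$ for any $y$, so it remains to deal with $x_2$. For any projection $q\in R$, the element $qx_2q$ is orthogonal to $R^cq=(qRq)'\cap q\cM q$. The spectral projections of the unitary given by $(*)$ split $q$ as $q'+q''$ with
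\[
\|q'x_2q'\|_2^2+\|q''x_2q''\|_2^2\le\tfrac{15}{16}\|qx_2q\|_2^2 .
\]
Splitting every $q_i$ repeatedly in this way makes $\sum_i\|q_ix_2q_i\|_2^2$ arbitrarily small. A last refinement ensures that $\tau(q_i)\le\delta$.
\end{proof}

\end{document}
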